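# Totality without glueability: the limits of a semantic inversion of the Taylor expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Taylor expansion of a proof in Multiplicative-Exponential Linear Logic (MELL) is a set of resource proof-structures that denotes a total clique under every interpretation of the atoms. For simply typed λ-terms, this property characterizes Taylor expansions. We show that for MELL no effective syntax can account for it: the set of types inhabited by such total sets is $\Pi^1_1$-hard in coherence spaces and hypercoherences, and not even analytical in the relational model with totality.

## 1 Introduction

**Proofs and their approximations.** The Taylor expansion replaces each box of a linear logic proof [9] by any finite number of copies of its content. The *inverse* problem asks which sets of approximations arise in this way. In the λ-calculus, the binary coherence relation of Ehrhard and Regnier [7] answers it. In MELL, Pagani and Tasson [20] and then Guerrieri, Pellissier and Tortora de Falco [10, 11] answer it by rewriting systems that glue the approximations together. The latter authors also study type inhabitation, and raise the question of how gluing relates to coherence and to correctness.

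**Recognizing proofs by their semantics.** Cut-free resource proof-structures describe the points of the relational model. Behind the inverse problem there is therefore a question of *completeness* [1]: does a set of points that passes all semantic tests come from a proof?

Two tests go back to Girard [8, 9]. *Coherence* says that an interaction has at most one outcome, and *totality* that it has at least one. They work very well without exponentials. Coherence characterizes multiplicative proof-nets with mix (Retoré [21]), totality gives full completeness (Loader [16]), and many models have been treated along these lines [3, 23, 26].

With exponentials, Pagani [19] showed that coherence accepts some incorrect proof-structures, and Tasson [24] obtained completeness at first-order types for an algebraic totality and an enlarged calculus. One may thus hope that the classical models are complete for some *extension* of MELL, with more rules or more liberal boxes, just as the multiplicative models call for the mix rule.

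**The question of completeness for the exponentials.** We show that there is no such extension, even if one asks only for the right provable formulæ. We treat three models with totality together, indexed by the arity $\kappa$ of their coherence: relations ($\kappa=1$), coherence spaces ($\kappa=2$) and hypercoherences ($\kappa=\omega$). Let $L_\kappa$ be the set of MELL formulæ inhabited by a set of resource proof-structures that always denotes a total clique.

- Each $L_\kappa$ is $\Pi^1_1$-hard (Theorem 12). This holds already for intuitionistic formulæ and recursively enumerable sets of *correct* resource proof-structures.
- True second-order arithmetic reduces to $L_1$ (Theorem 16). Moreover, $L_1$ is exactly the set of formulæ that have a dinatural transformation in the relational model with totality (Proposition 5).

By contrast, MELL provability is decidable, as recently proved by Bizière, Leroux and Sutre [2]. On simply typed λ-terms, the same semantic tests invert the Taylor expansion exactly (Proposition 4).

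## 2 Outline and technical issues

**Counting copies.** In an interaction, the environment chooses the number of inputs of a $!$-cell. A proof cannot react to this number, but a set of resource proof-structures can. We exhibit a hypothesis $S(K)$ whose use leaves behind exactly that many copies of $K$. It behaves as a Kleene star and satisfies an ω-rule (Lemma 6). Such rules are known to cause $\Pi^1_1$-hardness when the star is a primitive connective [13, 14]. Here there is no star, and there are no additives.

**Anonymity and determinism.** Putting the copies in some order is a non-deterministic operation, which coherence should reject. We avoid this by passing the count through axioms whose labels are forced to be both coherent and incoherent, hence equal. The same mechanism underlies Tortora de Falco's counterexamples to injectivity [25].

**Borrowing.** Anonymous resources can be used before they are produced. We therefore encode computations as counter games in which a winner never needs negative counters, and a loser gains nothing from them. Zero tests are checked by challenges, as they are by additives in Lincoln, Mitchell, Scedrov and Shankar [15].

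**Balanced points.** To refute a formula we must exclude all sets of proof-structures, including cyclic and disconnected ones. We use only one property of their points: every token is produced as often as it is consumed.

## 3 Resource proof-structures and totality

**Formulæ and resource proof-structures.** MELL formulæ are generated by
$$A,B ::= X\mid X^\bot\mid 1\mid\bot\mid A\otimes B\mid A⅋B\mid\ !A\mid\ ?A .$$
We write $A\multimap B$ for $A^\bot⅋B$, and identify a sequent $\Gamma\vdash B$ with $\bigotimes\Gamma\multimap B$.

A *tree* of type $A$ is a leaf if $A$ is a literal, a constant if $A$ is a unit, a pair of trees if $A$ is a $\otimes$ or a $⅋$, and a finite multiset of trees of type $B$ if $A$ is $!B$ or $?B$. A *resource proof-structure* is a tree with a partition of its leaves into *axioms*, each joining a leaf $X$ to a leaf $X^\bot$. These are the cut-free resource proof-structures with atomic axioms of [10].

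For an intuitionistic sequent, we call such a structure *correct* if it comes from an intuitionistic derivation in which promotion is replaced by the following rule: from $\Gamma_i\vdash A$ for $1\le i\le n$, infer $\Gamma_1,\dots,\Gamma_n\vdash\ !A$.

**Three models in one definition.** Fix $\kappa\in\{1,2,\omega\}$. A set is *small* if it is non-empty, finite, and of size at most $\kappa$.

**Definition 1 (space).** A *coherence* on a set $|E|$, the *web*, is a family of small subsets, called *coherent*, that contains all singletons. A *clique* is a set whose small subsets are all coherent. The dual $E^\bot$ has the same web, and a small non-singleton set is coherent in $E^\bot$ iff it is not coherent in $E$.

For a family $\mathcal G$ of cliques of $E$, let $\mathcal G^\bot$ be the family of cliques of $E^\bot$ that meet every member of $\mathcal G$. A *$\kappa$-space* is a web with a coherence and a family $\mathrm{Tot}(E)=\mathrm{Tot}(E)^{\bot\bot}$ of *total* cliques. The connectives act as follows.

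- $\mathrm{Tot}(E^\bot)=\mathrm{Tot}(E)^\bot$. Its members are the *tests* for $E$.
- $1=\bot$ has one point, and its only total clique is the singleton.
- $|E\otimes F|=|E|\times|F|$. A small set is coherent iff both its projections are, and $\mathrm{Tot}(E\otimes F)=\{x\times y\mid x,y\text{ total}\}^{\bot\bot}$.
- $|!E|$ is the set of finite multisets whose support is a clique. A *section* of a family of multisets is a small set that is included in the union of their supports and meets each of them. A small set of multisets is coherent iff all its sections are. Finally $\mathrm{Tot}(!E)=\{x^!\mid x\text{ total}\}^{\bot\bot}$, where $x^!$ is the set of finite multisets over $x$.
- $⅋$ and $?$ are defined by duality.

For $\kappa=1$, every subset is a clique and $\mathcal G^{\bot\bot}$ is the upward closure of $\mathcal G$. These are the non-uniform totality spaces of [6]. For $\kappa=2$ we get coherence spaces with totality [5, 8], where two multisets are coherent iff each element of one is coherent with each element of the other. For $\kappa=\omega$ we get hypercoherences [4] with totality. The exponential is always the multiset-based one.

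A *morphism* $f:E\to F$ is a total clique of $E\multimap F$. Explicitly:

- **(M1)** if $U\subseteq f$ is small and its first projection is coherent, then its second projection is coherent, and is a singleton only if $U$ is;
- **(M2)** $f$ meets $x\times y'$ for all $x\in\mathrm{Tot}(E)$ and $y'\in\mathrm{Tot}(F^\bot)$.

Morphisms compose as relations and form a model of MELL [5, 6, 12].

The *flat* space on a set has only singletons as coherent sets, and its total cliques are the non-empty ones. Its only test is the whole web. We write $\mathbf N$ for the flat space on $\mathbb N$. Identifying a multiset over one point with its size, we have $!1=\mathbf N^\bot$ and $?1=\mathbf N$.

The following facts are essentially standard (compare [16, 17]).

**Lemma 2 (tensors).**

1. *If $\mathrm{Tot}(E_i)=\mathcal G_i^{\bot\bot}$, then a clique of $(E_1\otimes\dots\otimes E_n)^\bot$ is total as soon as it meets all products $x_1\times\dots\times x_n$ with $x_i\in\mathcal G_i$.*
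2. *The product of a test for $E$ and a test for $F$ is a test for $E\otimes F$.*
3. *Every $u\in\mathrm{Tot}(E\otimes F)$ includes a product of two total cliques.*

*Proof.* (1) By induction, it suffices to treat $n=2$. Let $u$ be the clique. For a clique $y$ of $E_2$, the set $\{a\mid\exists b\in y,\ (a,b)\in u\}$ is a clique of $E_1^\bot$. If $y\in\mathcal G_2$, this set is in $\mathcal G_1^\bot$, so it meets every total clique of $E_1$. Now exchange the roles of the two factors.

(2) The product is a clique of $(E\otimes F)^\bot$ and meets every product of total cliques.

(3) For $\kappa=1$, this is upward closure. Let $\kappa\ge2$. Both spaces have total cliques, since otherwise their tensor has none. If one space has no test, then $\emptyset$ is total in it and we are done.

Otherwise, let $x$ and $y$ be the sets of points in the two projections of $u$ that belong to some test. For tests $x',y'$, item (2) shows that $u$ meets $x'\times y'$, so $x$ and $y$ are total. Each projection of $u$ is a clique, so it meets a test at most once. Hence, if $a\in x\cap x'$ and $b\in y\cap y'$, the meeting point is $(a,b)$. Thus $x\times y\subseteq u$. ∎

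**Total sets.** An *interpretation* $I$ assigns a $\kappa$-space to each variable, hence a space $A_I$ to each formula. A point of $A_I$ is a tree whose leaves are labelled by *tokens*, that is, by points of the atoms. A token is *produced* at a leaf $X^\bot$ and *consumed* at a leaf $X$. A point is *balanced* if, for each variable, every token is produced and consumed equally often.

For a resource proof-structure $\rho$ of type $A$, let $[\![\rho]\!]_I$ be the set of points of $|A_I|$ obtained by giving the two ends of each axiom a common label. These points are balanced. For a set $\Pi$ of structures, let $[\![\Pi]\!]_I=\bigcup_{\rho\in\Pi}[\![\rho]\!]_I$.

**Definition 3 (total set).** A set $\Pi$ of resource proof-structures of type $A$ is *$\kappa$-total* if $[\![\Pi]\!]_I\in\mathrm{Tot}(A_I)$ for every interpretation $I$ in $\kappa$-spaces. We write $L_\kappa$ for the set of types of $\kappa$-total sets.

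The Taylor expansion of a cut-free proof with atomic axioms denotes the usual interpretation of that proof, so it is $\kappa$-total. The next two propositions, proved in the Appendix, support this choice of definition. The lower bounds do not depend on them.

**Proposition 4 (inversion for the λ-calculus).** *A set of closed η-long normal resource λ-terms of a given simple type is $2$-total iff it is the Taylor expansion of an η-long normal λ-term of that type.*

**Proposition 5 (dinaturality).** *In $1$-spaces, the dinatural transformations from $1$ to $A$ are exactly the families $([\![\Pi]\!]_I)_I$ with $\Pi$ a $1$-total set of type $A$.*

## 4 Means of counting: a Kleene star inside the exponential

For variables $K,Y,G$, put
$$S(K)\ =\ (!Y\multimap1)\ \otimes\ !\big(Y\otimes(G\multimap1)\big)\ \otimes\ !(G\otimes K).$$
As a hypothesis, the first factor asks for some number of copies of $Y$. Each $Y$ comes with a debt of one $G$, and each $G$ comes with one $K$.

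Let $\rho$ have type $\Gamma,K^n\vdash B$, where $K^n$ is a list of $n$ copies of $K$. We define $\rho^+$, of type $\Gamma,S(K)\vdash B$, by giving each of the three exponentials of $S(K)$ a multiset of size $n$. For each $i\le n$, one axiom joins the two $i$-th occurrences of $Y$, and another joins the two $i$-th occurrences of $G$. The $i$-th occurrence of $K$ takes the place of the $i$-th hypothesis $K$ of $\rho$.

If $\rho$ is correct, so is $\rho^+$. It is derived from $\rho$, from $n$ axioms $G\vdash G$ and from $Y^n\vdash\ !Y$ by left rules.

**Lemma 6 (ω-rule).** *For every $n\in\mathbb N$, let $\Pi_n$ be a $\kappa$-total set of type $\Gamma,K^n\vdash B$. Then $\Pi=\{\rho^+\mid\rho\in\bigcup_n\Pi_n\}$ is $\kappa$-total.*

*Proof.* Fix an interpretation and identify $E\multimap1$ with $E^\bot$. The points of $[\![\Pi]\!]$ are the points of the web of the form $(d,\alpha,\beta,\gamma,b)$ with
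$$\alpha=[y_1,\dots,y_n],\qquad\beta=[(y_i,g_i)]_{i\le n},\qquad\gamma=[(g_i,k_i)]_{i\le n},$$
and $(d,k_1,\dots,k_n,b)\in[\![\Pi_n]\!]$.

*(M1).* There is nothing to prove for $\kappa=1$, so let $\kappa\ge2$. Within one point, the supports of $\beta$ and $\gamma$ are cliques. So $\{g_i,g_j\}$ is coherent both in $G^\bot$ and in $G$, and all the $g_i$ are equal.

Let $U$ be a small set of points with coherent first projection, and fix a presentation as above for each of them. The $\beta$'s form a coherent set, hence the $\alpha$'s form a coherent set of $!Y$. For $\kappa=2$ this follows from the pairwise description of coherence. For $\kappa=\omega$, a section $w$ of the $\alpha$'s is the projection of the section of the $\beta$'s made of all their elements $(y,g)$ with $y\in w$.

By hypothesis, the $\alpha$'s are also coherent in $(!Y)^\bot$. So $\alpha$, and therefore $n$, is constant on $U$.

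Suppose $n>0$. Choosing the $i$-th element of each $\beta$, or of each $\gamma$, gives a section. So the tokens $g$ form a coherent set in both $G^\bot$ and $G$, and $g$ is constant on $U$. Likewise, for each $i$ the tokens $k_i$ form a coherent set.

For any $n$, we can now apply (M1) to $[\![\Pi_n]\!]$. It shows that the $b$'s form a coherent set, and that if $b$ is constant then so are $d,k_1,\dots,k_n$. In that case $\beta$ and $\gamma$ are constant too, because they are determined by $\alpha$, $g$ and the $k_i$. So $U$ is a singleton.

*(M2).* By Lemma 2(1), it suffices to meet $x\times r\times u^!\times v^!\times b'$, where $x,r,u,v,b'$ are total in $\bigotimes\Gamma$, $(!Y)^\bot$, $Y\otimes G^\bot$, $G\otimes K$ and $B^\bot$ respectively. By Lemma 2(3), we have $u\supseteq y\times g'$ and $v\supseteq g\times k$ for some total cliques $y,g',g,k$.

Choose $g_0\in g\cap g'$ and $[y_1,\dots,y_n]\in r\cap y^!$. Since $\Pi_n$ is total, it has a point $(d,k_1,\dots,k_n,b)$ in $x\times k^n\times b'$. Taking every $g_i$ equal to $g_0$ gives the required point. ∎

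**Example 7.** Let $\rho_n$ be the structure of the box-free proof of
$$q,\ !(q\otimes K\multimap q),\ K^n\vdash q$$
that consumes the $K$'s one after the other. By Lemma 6, $\{\rho_n^+\mid n\in\mathbb N\}$ is $\kappa$-total for all three values of $\kappa$.

This set is not included in the Taylor expansion of any MELL proof-structure, even an incorrect one. Indeed, the $n$ copies of $q\otimes K\multimap q$ are joined to the conclusion $q$ by a path that crosses no $!$-cell or $?$-cell. They would all have to lie outside the boxes, which bounds $n$.

## 5 Counter games and their types

**Definition 8 (counter game).** A *counter game* has a finite set of states, including $q_0$ and $q_f$, a finite set $C$ of counters, and finitely many transitions. A position is a pair $(q,v)$ with $v\in\mathbb Z^C$. Player chooses the transitions, which are of two kinds:

- an *ordinary* transition $(q,a,b,q')$, with $a,b\in\mathbb N^C$, leads from $(q,v)$ to $(q',v-a+b)$;
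- an *input* transition $(q,c,q')$ leads from $(q,v)$ to $(q',v+nc)$, where Opponent chooses $n\in\mathbb N$.

Here a counter also denotes its unit vector. The set $W$ of *winning positions* is the least set of non-negative positions that contains $(q_f,0)$, and that contains $(q,v)$ whenever an ordinary transition with $a\le v$ leads into $W$, or an input transition leads into $W$ for every $n$.

Let $H$ be the set of finite sequences of transitions. An *opposition* is a function $o:H\to\mathbb N$. A path $t_1\dots t_m$ is *played against $o$* by taking $n=o(t_1\dots t_i)$ whenever $t_i$ is an input. We say that $o$ *defeats* a position if no path played against $o$ leads from it to $(q_f,0)$, even through negative values.

**Lemma 9 (simulation).** *From a $\Pi^1_1$ definition of $P\subseteq\mathbb N^r$, one can compute a counter game with counters $c_1,\dots,c_r$ (among others) such that the position $(q_0,\sum_jn_jc_j)$ is winning if $\vec n\in P$, and is defeated by some opposition otherwise.*

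*Proof.* By Kleene's normal form [22, Ch. 16], $\vec n\in P$ iff $\forall f\,\exists\ell\ R(\vec n,f{\restriction}\ell)$, where $f$ ranges over $\mathbb N^{\mathbb N}$ and $R$ is decidable. So there is a deterministic counter program, with counters $C_0$, that halts on $\vec n$ for every $f$ iff $\vec n\in P$. Its instructions are: increment a counter; add the next value of $f$ to a counter; halt; and "if $c>0$, decrement $c$ and go to $q'$, else go to $q''$".

The first two kinds of instruction are transitions already. For each $D\subseteq C_0$, add a state $z_D$, with a loop decrementing each counter of $D$ and a transition $(z_D,0,0,q_f)$. Halting becomes a transition to $z_{C_0}$.

Add a counter $h\notin C_0$. A *challenge* $\mathrm{Ch}(D,q')$ is a fresh state $s$ that comes with two fresh states $p,p'$ and the transitions
$$(s,h,p),\qquad(p,0,0,z_D),\qquad(p,h,0,p'),\qquad(p',h,0,p'),\qquad(p',0,0,q').$$
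A conditional instruction at $q$ becomes the two transitions
$$(q,c,0,\mathrm{Ch}(C_0,q'))\qquad\text{and}\qquad(q,0,0,\mathrm{Ch}(C_0\setminus\{c\},q'')).$$

Suppose $\vec n\in P$. Player follows the program. If a challenge is answered by $0$, he moves to $z_D$, empties the counters and wins. Otherwise he empties $h$ and continues. No counter becomes negative. An infinite play would give an $f$ on which the program diverges, so the tree of plays is well-founded and the position is in $W$.

Suppose the program diverges on $\vec n$ and $f$. Call a *mistake* the choice of the wrong branch of a conditional, or any use of a loop at a state $p'$. Until the first mistake, Opponent supplies the values of $f$ and answers challenges by $1$. Afterwards he always answers $0$. Consider a path to $q_f$.

- If it has no mistake, it never reaches the halting instruction. So it enters some $z_D$ with $h=1$, and $h$ remains $1$.
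- If the first mistake is a loop, then $h$ becomes negative and never increases again.
- If the first mistake is a wrong branch, the next challenge is answered by $0$. Moving to $p'$ makes $h$ negative for good. Moving to $z_D$ leaves either $c<0$, or $c>0$ with $c\notin D$, and neither can be repaired.

In every case, the final counters are not all zero. ∎

**The type of a game.** We use states and counters as propositional variables, and read a vector of $\mathbb N^C$ as a list, or a tensor, of counters. Put
$$\theta_{(q,a,b,q')}=q\otimes a\multimap q'\otimes b,\qquad\theta_{(q,c,q')}=q\multimap q'\otimes S(c),$$
where $S(c)$ uses variables $Y_c,G_c$ reserved for $c$. Let $\Theta$ be the list of all the $!\theta_t$.

**Proposition 10 (from strategies to total sets).** *If $(q,v)\in W$, there is a set of correct resource proof-structures of type $\Theta,q,v\vdash q_f$ that is $\kappa$-total for every $\kappa$.*

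*Proof.* We argue by induction on the definition of $W$. For $(q_f,0)$, take an axiom with $\Theta$ weakened.

If $\theta_t=A\multimap A'$, we can pass from $\Theta,A',\Delta\vdash B$ to $\Theta,A,\Delta\vdash B$ by axioms, multiplicative rules, a dereliction and a contraction. This operation acts on each resource proof-structure and preserves correctness. On denotations it is composition with a morphism, so it preserves $\kappa$-totality. This settles ordinary transitions.

For an input transition, the induction hypothesis gives sets of type $\Theta,q',v,c^n\vdash q_f$ for all $n$. Lemma 6 gives a set of type $\Theta,q',v,S(c)\vdash q_f$, to which we apply the same operation. ∎

**The test of an opposition.** Let $I_0$ interpret every state by the flat space on $H$, and every other variable by $1$. We omit one-point components from the notation. Then $|S(c)|=\mathbb N^3$, and $s_n=\{n\}\times\mathbb N\times\mathbb N$ is total in $S(c)$, being a product of total cliques.

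Given an opposition $o$, put
$$x_t=\begin{cases}\{(w,wt)\mid w\in H\}&\text{if $t$ is ordinary,}\\ \{(w,(wt,s))\mid w\in H,\ s\in s_{o(wt)}\}&\text{if $t$ is an input.}\end{cases}$$
Each $x_t$ sends every point of a flat space to a total clique, so it is total in $\theta_t$. Writing $\varepsilon$ for the empty sequence, it follows that
$$\tau_o=\Big(\prod_t x_t^!\Big)\times\{\varepsilon\}\times H$$
is a test for $\Theta,q_0\vdash q_f$ under $I_0$, for every $\kappa$.

**Proposition 11 (from balanced points to paths).** *Let $p\in\tau_o$ be balanced for the states and for all the variables $Y_c,G_c$. There is a path from $q_0$ to $q_f$ which, played against $o$ from zero counters, gives each counter $c$ a final value equal to the number of its productions in $p$ minus the number of its consumptions in $p$.*

*Proof.* The point $p$ consists of multisets $m_t\in x_t^!$, the token $\varepsilon$, and a token $w_f\in H$. Let $\mu(wt)$ be the number of elements of $m_t$ with first component $w$, counted with multiplicity, and let $\mu(\varepsilon)=1$. Summed over all states, the token $w$ is produced $\mu(w)$ times. So balance gives
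$$\mu(w)=[w=w_f]+\sum_t\mu(wt),$$
where the bracket is $1$ if the equality holds and $0$ otherwise. Since $\mu$ has finite support, downward induction on the length of $w$ shows that $\mu(w)$ is $1$ if $w$ is a prefix of $w_f$, and $0$ otherwise.

Write $w_f=t_1\dots t_m$. The multisets thus contain exactly one element for each step of $w_f$. Each prefix of $w_f$ is produced once and consumed once, and by balance this happens at the same state. So $w_f$ is a path from $q_0$ to $q_f$.

An ordinary step consumes $a$ and produces $b$. An input step $t_i$ on $c$ carries a triple $(n_i,n_i',n_i'')$ with $n_i=o(t_1\dots t_i)$, and produces $n_i''$ copies of $c$. Summing over the input steps on $c$, balance for $Y_c$ and $G_c$ gives $\sum n_i=\sum n_i'=\sum n_i''$. So these steps together produce exactly what Opponent adds to $c$. ∎

## 6 Inhabitation by total sets

**Theorem 12 (non-axiomatizability).** *From a $\Pi^1_1$ sentence $\varphi$, one can compute an intuitionistic MELL formula $A_\varphi$ with the following properties.*

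1. *If $\varphi$ is true, a recursively enumerable set of correct resource proof-structures of type $A_\varphi$ is $\kappa$-total for all $\kappa\in\{1,2,\omega\}$.*
2. *If $\varphi$ is false, then for each $\kappa$ there are an interpretation and a test for $A_\varphi$ that contains no balanced point.*

*In particular $L_1$, $L_2$ and $L_\omega$ are $\Pi^1_1$-hard, and so is every set between their intersection and their union.*

*Proof.* Apply Lemma 9 with $r=0$, and let $A_\varphi$ be $\Theta,q_0\vdash q_f$.

If $\varphi$ is true, apply Proposition 10 along the strategy described in Lemma 9. The resulting set has one structure for each completed play. The strategy is computable, so the set is recursively enumerable.

If $\varphi$ is false, let $o$ defeat $(q_0,0)$. By Proposition 11, a balanced point of $\tau_o$ would give a path to $(q_f,0)$ played against $o$, which is impossible. ∎

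**Corollary 13 (no effective gluing).** *Consider any recursively enumerable class of objects typed by MELL formulæ, each of which expands into a $\kappa$-total set of its type. There is a recursively enumerable $\kappa$-total set of correct resource proof-structures whose type is not the type of any object in the class.*

*Proof.* The types of the objects form a recursively enumerable subset of $L_\kappa$. If it contained $A_\varphi$ for every true $\varphi$, the true $\Pi^1_1$ sentences would be recursively enumerable. ∎

## 7 The relational case

From now on $\kappa=1$. A *shape* is an expression $\sigma$ built from $\mathbf N$ and $\mathbf N^\bot$ by $\otimes$ and $⅋$. If it has $r$ leaves, its web is $\mathbb N^r$. We first show that totality in shapes expresses all of second-order arithmetic, and then simulate shapes in MELL.

**Lemma 14 (quantifiers).** *From a sentence $\varphi$ of second-order arithmetic, one can compute a shape $\sigma$ and a decidable set $P\subseteq|\sigma|$ such that $\varphi$ is true iff $P\in\mathrm{Tot}(\sigma)$.*

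*Proof.* For $u\subseteq|E|\times|F|$, the definitions and upward closure give
$$u\in\mathrm{Tot}(E\otimes F)\iff\exists x\in\mathrm{Tot}(E)\quad\{b\mid\forall a\in x,\ (a,b)\in u\}\in\mathrm{Tot}(F),$$
$$u\in\mathrm{Tot}(E\multimap F)\iff\forall x\in\mathrm{Tot}(E)\quad\{b\mid\exists a\in x,\ (a,b)\in u\}\in\mathrm{Tot}(F).$$
For $E=\mathbf N$, we may restrict $x$ to singletons. For $E=\mathbf B:=\mathbf N\multimap\mathbf N$, the total sets are those that include the graph of a function, so we may restrict $x$ to such graphs.

By Kleene's normal form [22, Ch. 16], we may assume that $\varphi$ is
$$Q_1f_1\dots Q_kf_k\ \exists\ell\ R(f_1{\restriction}\ell,\dots,f_k{\restriction}\ell),$$
with function quantifiers $Q_j$ and a decidable $R$. Let $\square_j$ be $\multimap$ if $Q_j=\forall$, and $\otimes$ if $Q_j=\exists$. Put
$$\sigma=\mathbf B\ \square_1\ \big(\cdots(\mathbf B\ \square_k\ (\mathbf N\otimes(\mathbf N\multimap\mathbf N)))\cdots\big).$$
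Its points are the tuples $(i_1,v_1,\dots,i_k,v_k,\ell,s,t)$. Using computable surjections, read $s$ as a family of sequences $s_j$ of length $\ell$, one for each universal $j$. Read $t$ in the same way as a family $t_j$, one for each existential $j$. Define $P$ by
$$\bigvee_{Q_j=\forall}\big(i_j<\ell\wedge v_j\ne s_j(i_j)\big)\ \vee\ \Big(\bigwedge_{Q_j=\exists}\big(i_j<\ell\Rightarrow v_j=t_j(i_j)\big)\wedge R(s,t)\Big),$$
where $R(s,t)$ is $R$ applied to these $k$ sequences.

By the two equivalences, $P$ is total iff
$$Q_1f_1\dots Q_kf_k\ \exists\ell\,\forall s\,\exists t\ \ \bar Q_ki_k\dots\bar Q_1i_1\quad(i_1,f_1(i_1),\dots,i_k,f_k(i_k),\ell,s,t)\in P,$$
where $\bar Q_j$ is the dual of $Q_j$. Each $i_j$ occurs in a single clause, so its quantifier can be moved onto that clause. What follows $\exists t$ then says: either some $s_j$ differs from $f_j{\restriction}\ell$, or every $t_j$ equals $f_j{\restriction}\ell$ and $R(s,t)$ holds. Under $\forall s\,\exists t$, this is equivalent to $R(f_1{\restriction}\ell,\dots,f_k{\restriction}\ell)$. ∎

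**Proposition 15 (reading arities).** *From a shape $\sigma$ and a decidable $P\subseteq|\sigma|$, one can compute a MELL formula $A$ with the following properties. If $P\in\mathrm{Tot}(\sigma)$, then $A\in L_1$. Otherwise, under some interpretation with values in $\{1,\mathbf N\}$, there is a test for $A$ with no balanced point.*

*Proof.* Let $\sigma$ have $r$ leaves, and take the game of Lemma 9 for $P$. Add counters $e_1,\dots,e_r$ and a new initial state $q_*$, with loops $(q_*,0,c_j+e_j,q_*)$ and a transition $(q_*,0,0,q_0)$. Let $\Theta$ be the list associated with the enlarged game.

Take fresh variables $Z_j$. Let $\hat\sigma$ be obtained from $\sigma$ by replacing the $j$-th leaf by $?Z_j$ if it is $\mathbf N$, and by $!Z_j$ if it is $\mathbf N^\bot$. The formula $A$ is
$$\Theta,\ q_*,\ !(Z_1\otimes e_1^\bot),\ \dots,\ !(Z_r\otimes e_r^\bot)\ \vdash\ q_f\,⅋\,\hat\sigma .$$

*Suppose $P$ is total.* We show that the set of all resource proof-structures of type $A$ is $1$-total. Its denotation is the set of all balanced points. Fix an interpretation. By Lemma 2(1), it suffices to find a balanced point in each product
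$$x\times u_1^!\times\dots\times u_r^!\times y'\times\tau,$$
where $x$ is total in $\bigotimes\Theta\otimes q_*$, each $u_j$ is total in $Z_j\otimes e_j^\bot$, and $y',\tau$ are tests for $q_f,\hat\sigma$. Each $u_j$ includes a product $z_j\times e_j'$ of total sets.

Consider the relation $\{(n,m)\mid m\in z_j^!\text{ has size }n\}$. It is a morphism $\mathbf N^\bot\to\ !Z_j$, since the image of $\mathbb N$ is $z_j^!$. It is also a morphism $\mathbf N\to\ ?Z_j$: for a test $z'$ for $Z_j$, take $n$ copies of a token of $z_j\cap z'$. Combining these relations by $\otimes$ and $⅋$ gives a morphism $\sigma\to\hat\sigma$, which meets $P\times\tau$. We obtain $\vec n\in P$ and $(m_1,\dots,m_r)\in\tau$, with $m_j\in z_j^!$ of size $n_j$.

The position $(q_0,\sum n_jc_j)$ is winning. Take the set given by Proposition 10, and tensor it with $n_j$ axioms on each $e_j$. Then apply the operation used in that proof to the new transitions, using the $j$-th loop $n_j$ times. This gives a $1$-total set of type
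$$\Theta,\ q_*\vdash q_f\otimes e_1^{\otimes n_1}\otimes\dots\otimes e_r^{\otimes n_r}.$$
By Lemma 2(2), it has a point in $x\times y'\times\prod_j(e_j')^{n_j}$, and this point is balanced. Pair the $n_j$ tokens of $e_j$ in its right-hand side with the elements of $m_j$. This yields an element of $u_j^!$, and the resulting point of $A$ is balanced.

*Suppose $P$ is not total.* Then some test $\tau$ for $\sigma$ is disjoint from $P$. Use $I_0$, noting that $H$ is countably infinite. Under $I_0$ we have $\hat\sigma=\sigma$.

Define an opposition $o$ as follows. If a path leaves $q_*$ after using the $j$-th loop $n_j$ times, and $\vec n\notin P$, then $o$ continues as an opposition that defeats $(q_0,\sum n_jc_j)$ in the original game. Elsewhere $o$ is $0$. Up to reordering, $\tau_o\times\mathbb N^r\times\tau$ is a test for $A$.

Suppose it contains a balanced point. Proposition 11 gives a path from $q_*$ to $q_f$, played against $o$, at the end of which all the original counters are zero. So its numbers of loops satisfy $\vec n\in P$. The final value of $e_j$ is $n_j$. By balance for $e_j$, the multiset in $!(Z_j\otimes e_j^\bot)$ has size $n_j$. By balance for $Z_j$, the $j$-th coordinate in $\hat\sigma$ is $n_j$ too. Hence $\vec n\in\tau\cap P$, a contradiction. ∎

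**Theorem 16 (beyond the analytical hierarchy).** *True second-order arithmetic is many-one reducible to $L_1$. Hence the set of MELL formulæ that have a dinatural transformation in non-uniform totality spaces is not analytical. If the interpretations in Definition 3 are restricted to take values in $\{1,\mathbf N\}$, the resulting set of formulæ is many-one equivalent to true second-order arithmetic.*

*Proof.* Lemma 14 and Proposition 15 give the lower bound, with or without the restriction. Proposition 5 gives the reformulation by dinatural transformations.

Under the restriction, a formula has finitely many interpretations, each with a decidable web. Totality of a subset of the web is expressed in second-order arithmetic by induction on the formula. The formula is inhabited iff the set of balanced points is total under each of these interpretations. This is one sentence, computable from the formula. ∎

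## 8 Conclusions and perspectives

**What a box enforces.** A box makes the surrounding proof independent of the number of its copies. Coherence and totality recover this independence in the λ-calculus. In MELL they do not, and no effective change to the syntax can fill the gap. For $L_1$, even a calculus with well-founded derivations and arithmetically specified infinitary rules is insufficient, because its theorems form a $\Pi^1_1$ set. This does not conflict with fully complete game models such as Melliès's [18], which impose further conditions on strategies.

**What remains open.** We have no matching upper bounds for the unrestricted sets $L_\kappa$, and we do not know whether $L_2$ and $L_\omega$ are analytical. For these two models our refutations cover all families of balanced points, but we have not proved an analogue of Proposition 5. Weighted notions of totality, such as that of [24], are not treated here.

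# Technical Appendix

## A Proof of inversion for the λ-calculus (Proposition 4)

A type $A_1\to\dots\to A_k\to X$ is read as $!A_1\otimes\dots\otimes\,!A_k\multimap X$. Taylor expansions are $2$-total by soundness. Conversely, let $\Pi$ be $2$-total of type $A$.

A resource term is a tree of *nodes* $\lambda\vec x.\,y\,b_1\dots b_k$, where each bag $b_j$ is a finite multiset of terms. Each node carries one axiom. Labelling each node $v$ by a token $a_v$ determines two points:

- the *head point* $h_v=(m_1,\dots,m_k,a_v)$, where $m_j$ collects the term points of $b_j$;
- the *term point* $t_v=(\mu_1,\dots,\mu_l,a_v)$, where $\mu_i$ collects the head points of the occurrences of $x_i$.

The point denoted is the term point of the root. The *address* of a node is the sequence of argument positions leading to it. We name variables by the depth of their binder and their position in it.

**Nodes with the same address have the same head variable.** Otherwise, take a shortest address at which $s,s'\in\Pi$ disagree, using two disjoint copies if $s=s'$. Let $v_0,\dots,v_r$ and $v_0',\dots,v_r'$ be the paths from the roots to the two nodes. Interpret every atom by the space whose tokens are the nodes of $s$ and $s'$, in which the only incoherent pairs are the $\{v_i,v_i'\}$, with any totality. Label each node by itself.

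Two points of the same type whose last tokens are distinct and coherent are themselves coherent. So both labellings give points of the web.

We show by downward induction on $i$ that $h_{v_i},h_{v_i'}$ are coherent if $i<r$, and that $t_{v_i},t_{v_i'}$ are incoherent. The head points are coherent because their arguments contain the incoherent points $t_{v_{i+1}},t_{v_{i+1}'}$ in the same position. For the term points, compare an occurrence of a variable bound at $v_i$ with an occurrence of the same variable bound at $v_i'$. Either their tokens are distinct and coherent, or they are $v_j,v_j'$ with $i\le j<r$. In both cases their head points are coherent. So the term points have coherent arguments and incoherent last tokens, and are therefore incoherent.

For $i=0$, this contradicts the fact that $[\![\Pi]\!]$ is a clique.

**Every choice of bag sizes occurs.** Let $D$ be the set of finite sequences of pairs of integers, and interpret every atom by the dual of the flat space on $D$. Fix $\nu:D\times\mathbb N\to\mathbb N$. By induction on $B=B_1\to\dots\to B_k\to X$, define
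$$\tau_{B,a}=e_{B_1}^!\times\dots\times e_{B_k}^!\times\{a\},$$
$$e_B=\big\{(m_1,\dots,m_k,a)\ \big|\ a\in D,\ m_j=[p_1,\dots,p_{\nu(a,j)}]\text{ with }p_l\in\tau_{B_j,\,a(j,l)}\big\}.$$
Inductively, $\tau_{B,a}$ is a test for $B$ and $e_B$ is total in $B$. Indeed, distinct tokens are coherent, so $e_B$ lies in the web, and its points with distinct last tokens are coherent. Two of its points with the same last token and coherent arguments are equal, because coherent members of a test are equal. Finally, given total $x_j$ and a token $a$, choose each $p_l$ in $x_j\cap\tau_{B_j,a(j,l)}$, and apply Lemma 2(1).

Some $s\in\Pi$ therefore has a point in $\tau_{A,\varepsilon}$. Reading $s$ from the root downwards, every head point lies in the corresponding $e_B$. So the root is labelled $\varepsilon$, and the $j$-th bag of a node labelled $a$ has $\nu(a,j)$ elements, labelled $a(j,1),a(j,2),\dots$ We say that $s$ *follows* $\nu$.

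Taking $\nu=1$ gives a member of $\Pi$ whose bags are all singletons, that is, a λ-term $M$. By the first part and induction on addresses, $\Pi$ is included in the Taylor expansion of $M$. Every member of that expansion follows some $\nu$, and is the only member that follows it. So it belongs to $\Pi$. ∎

## B Proof of dinaturality (Proposition 5)

A family of total sets $x_I\subseteq|A_I|$ is dinatural when the following holds for every tuple of morphisms $f:I\to J$: relabelling the consumed tokens of $x_I$ forwards along $f$ gives the same set as relabelling the produced tokens of $x_J$ backwards along $f$.

For $x_I=[\![\Pi]\!]_I$, both sets are obtained by labelling each axiom with a pair in $f$. So such families are dinatural.

Conversely, let $x$ be dinatural. We adapt the usual multiplicative argument [23]. Every relation out of a space with no total set is a morphism. Applied to identity relations, this shows that $x_I$ depends only on the webs. It follows that $x$ is dinatural with respect to all relations.

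Let $p\in x_I$, and order its multisets. For each variable, take as a new web the set of its consuming leaves in $p$, and let $\lambda$ send each leaf to its label. Dinaturality along the converse of $\lambda$ gives a point $p'$ of $x$ with $\lambda(p')=p$, in which each token of the new webs is consumed exactly once.

The dual step gives a point $p''$ of $x$, mapping to $p'$, in which each token of its webs is produced exactly once. The consumed tokens of $p''$ are pairwise distinct, since their images are. Hence each variable has at most as many consuming leaves as producing leaves. Performing the two steps in the opposite order gives the reverse inequality.

So every token of $p''$ is produced once and consumed once, and $p''$ is a resource proof-structure $\rho$ with $p\in[\![\rho]\!]_I$.

It remains to see that $[\![\rho]\!]_J\subseteq x_J$ for every $J$. A labelling of the axioms of $\rho$ is a tuple of functions $f$ from the webs of $p''$ to those of $J$. By dinaturality, relabelling the consumed tokens of $p''$ along $f$ gives a backward relabelling of some point of $x_J$. Since $f$ consists of functions, that point is $f(p'')$.

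Thus $x$ is denoted by the set of all structures $\rho$ obtained in this way, and this set is $1$-total. ∎
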